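\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sm}{\setminus}

\begin{document}
\title{A fourth-root bound on the growth of the M\"obius function of permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how large the M\"obius function $\mu$ can be on an interval $[\sigma,\pi]$ of the containment poset of permutations. Suppose that $\pi$ has size $n$, that $\sigma$ has size $n-r$, and that $\sigma$ has $E$ embeddings into $\pi$. Counting maximal chains gives $|\mu(\sigma,\pi)|\le E\cdot r!$. We prove that $|\mu(\sigma,\pi)|\le E\cdot r^{r/4}(\log n)^{O(r)}$. In particular, $|\mu(\sigma,\pi)|\le (n!)^{1/4+o(1)}$, which is essentially the fourth root of the bound given by Jel\'inek, Kantor, Kyn\v{c}l and Tancer.

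The proof cancels local contributions to $\mu$ in the lattice of subsets of $\pi$, and then counts the surviving chains by an encoding argument.
\end{abstract}

\noindent\textbf{keywords}: M\"obius function, permutation poset, permutation embedding.

\section{Introduction}

The patterns contained in a permutation $\pi$ are obtained from the Boolean lattice of subsets of $\pi$ by identifying subsets that look alike. The M\"obius function of a Boolean lattice only takes the values $\pm1$. The effect of the identifications has been studied since Wilf~\cite{Wilf} asked about the M\"obius function of the permutation poset.

Where the answer is known, it is usually governed by embeddings. For subword order~\cite{BjornerSubword}, layered permutations~\cite{SaganVatter}, and intervals with a fixed number of descents~\cite{Smith_descents}, the M\"obius function is a signed count of suitable `normal' embeddings. For separable permutations, Burstein, Jel\'inek, Jel\'inkov\'a and Steingr\'imsson~\cite{BJJS} proved that $|\mu(\sigma,\pi)|$ is at most the number $\E(\sigma,\pi)$ of embeddings of $\sigma$ into $\pi$. Such bounds fail for general permutations.

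Jel\'inek, Kantor, Kyn\v{c}l and Tancer~\cite{JKKT} asked for the growth rate of
\[
f(n)=\max\{|\mu(1,\pi)|;\ |\pi|=n\}.
\]
They proved $f(n)=\Omega(n^7)$, improving a quadratic bound of Smith~\cite{Smith_one}, and Marchant~\cite{Marchant} then gave an exponential lower bound. The upper bound in~\cite{JKKT} is $f(n)\le n!$. It comes from Ziegler's inequality~\cite[Lemma 4.6]{Ziegler}, which bounds $|\mu|$ by the number of maximal chains. For an interval of rank $r=|\pi|-|\sigma|$, the same argument gives $|\mu(\sigma,\pi)|\le\E(\sigma,\pi)\cdot r!$.

Our main result replaces $r!$ by its fourth root, up to a factor of lower order when $r\ge n^{\Omega(1)}$. It holds for every interval. All logarithms are to base~$2$.

\begin{theorem}\label{thm-main}
There is an absolute constant $c$ such that if $\sigma<\pi$, $|\pi|=n\ge3$ and $|\sigma|=n-r$, then
\[
|\mu(\sigma,\pi)|\le \E(\sigma,\pi)\cdot r^{r/4}\,(\log n)^{cr}.
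\]
\end{theorem}

Since $\E(\sigma,\pi)\le2^n$, we obtain the following bound.

\begin{corollary}\label{cor-main}
If $|\pi|=n$, then $|\mu(\sigma,\pi)|\le n^{n/4}(\log n)^{O(n)}$ for every $\sigma$. In particular, $f(n)\le(n!)^{1/4+o(1)}$.
\end{corollary}

The exponent $1/4$ is the product of two separate savings. First, we can account for the deletion of an isolated point almost for free, so the order of deletions only matters for groups of at least two neighbouring points. Second, groups of two or three points are expensive only inside periodic parts of the permutation, and there a cancellation halves their cost. We expect $1/4$ to be the correct exponent, but we do not prove a matching lower bound; see Section~\ref{sec-further}.

Our starting point is the idea behind~\cite[Proposition 2.7]{JKKT}: one multiplies the zeta function by an approximate inverse, so that few terms survive. The approximate inverse used there counts embeddings with signs. Ours contains all interactions among small sets of points, in the spirit of a truncated cluster expansion. The use of extremal embeddings goes back to Bj\"orner~\cite{BjornerFactor} and to Sagan and Vatter~\cite{SaganVatter}. In the counting, we adapt two standard devices: the covering lemma behind the one-dimensional maximal inequality, and ball growing. The proof is self-contained.

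\section{Definitions and preliminaries}

\paragraph*{Permutations and their diagrams}
The \emph{diagram} of a permutation $\pi$ of size $n$ is the set $\{(i,\pi(i));\ 1\le i\le n\}$. Each point has two \emph{coordinates}, its \emph{column} and its \emph{row}. An \emph{embedding} of one set of points into another is a map that preserves the order of columns and the order of rows. Every nonempty subset of the diagram embeds bijectively onto the diagram of a unique permutation, its \emph{pattern}. We let $\E(\sigma,\pi)$ be the number of subsets with pattern $\sigma$, and write $\sigma\le\pi$ if this number is positive. The M\"obius function satisfies $\mu(\sigma,\sigma)=1$ and $\sum_{\sigma\le\alpha\le\pi}\mu(\sigma,\alpha)=0$ for $\sigma<\pi$, and it vanishes if $\sigma\not\le\pi$.

From now on, we fix $\sigma$, $\pi$, $n$ and $r$ as in Theorem~\ref{thm-main}, and we let $X$ be the diagram of $\pi$. Let $T\subseteq X$. The \emph{$T$-rank} of a coordinate is the number of points of $T$ preceding it on its axis. The \emph{$T$-diagram} is the set of pairs of $T$-ranks of the points of $T$. The \emph{$T$-distance} of two points along an axis is the number of points of $T$ strictly between them on that axis. If $T\subseteq S\subseteq X$, the points of $S\sm T$ are the \emph{holes} of the pair $(T,S)$.

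\paragraph*{Kernels}
A \emph{kernel} is a function $F$ on pairs $T\subseteq S\subseteq X$ with $F(S,S)=1$. Kernels form a group under the product
$(FG)(T,S)=\sum_{T\subseteq V\subseteq S}F(T,V)G(V,S)$, and
\begin{equation}\label{eq-inv}
F^{-1}(T,S)=\sum_{S=S_0\supsetneq\dots\supsetneq S_k=T}\ \prod_{b=1}^k\bigl(-F(S_b,S_{b-1})\bigr).
\end{equation}
If there are $m$ holes, this sum has at most $m^m$ terms.

Give the point in column $i$ the weight $2^i$. Let $Z(T,S)=1$ if $T$ is the lightest subset of $S$ with its pattern, and let $Z(T,S)=0$ otherwise.

\begin{lemma}\label{lem-Z}
We have $\mu(\sigma,\pi)=\sum_T Z^{-1}(T,X)$, where $T$ ranges over the subsets of $X$ with pattern $\sigma$.
\end{lemma}

\begin{proof}
Let $h(S)=\mu(\sigma,\alpha)$, where $\alpha$ is the pattern of $S$, and let $h(\emptyset)=0$. Every pattern contained in $S$ has exactly one lightest occurrence. Hence $\sum_{T\subseteq S}h(T)Z(T,S)$ equals $1$ if $S$ has pattern $\sigma$, and $0$ otherwise. Now multiply by $Z^{-1}$.
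\end{proof}

\paragraph*{Moves}
A \emph{move} is an embedding $\varphi$ of a nonempty set $D\subseteq X$ into $X$ without fixed points. For each $d\in D$, the move \emph{sweeps} the closed interval between the columns of $d$ and $\varphi(d)$, and the closed interval between their rows. The connected components of the swept part of an axis are the \emph{channels} of $\varphi$. The \emph{span} of $\varphi$ is the set of points of $X$ with a swept coordinate.

The move \emph{applies} to $(T,S)$ if $\varphi(D)\subseteq S$ and the points of $T$ in the span are exactly those of $D$. It then extends by the identity to an embedding of $T$ into $S$. Conversely, if an embedding $e$ of $T$ into $S$ is not the identity, its restriction to the points that it moves is a move applying to $(T,S)$. Indeed, a fixed point cannot lie between $d$ and $e(d)$. We may therefore also speak of the channels of~$e$.

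Join two channels if they contain the two coordinates of a point of $D$. The move is \emph{connected} if the resulting graph is connected. A move applying to $(T,S)$ splits into connected moves, each of which applies to $(T,S)$. A move or an embedding is \emph{leftward} if the rightmost point that it moves is sent to the left. An embedding of $T$ is leftward exactly when its image is lighter than $T$, which gives the first part of the next observation.

\begin{observation}\label{obs-move}
\begin{enumerate}[label={\rm(\alph*)}]
\item We have $Z(T,S)=1$ if and only if no leftward connected move applies to $(T,S)$.
\item Let $\varphi$ apply to $(T,S)$. All points of $D$ in a channel move in the same direction. The end of the channel in this direction, called its \emph{front}, is a coordinate of a hole. For $d\in D$, the orbit $d,\varphi(d),\varphi^2(d),\dots$ stays in the two channels of $d$ and ends at a hole.
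\end{enumerate}
\end{observation}

For (b), note that intervals swept in opposite directions are disjoint, and that a point of $\varphi(D)\sm D$ is a hole.

\paragraph*{Parameters}
For bounded $n$, Theorem~\ref{thm-main} follows from Lemma~\ref{lem-Z} and~\eqref{eq-inv}. We therefore assume that $n$ is large. All implicit constants are absolute, and we omit inessential rounding. Put
\begin{gather*}
\ell=\lceil\log n\rceil,\qquad Q=\ell^2,\qquad K=4Q,\qquad \omega=Q^{32},\qquad \lambda=Q^{34},\\
\rho_0=\ell\lambda\sqrt r,\qquad \rho=Q^2\rho_0.
\end{gather*}

\paragraph*{Tubes}
A \emph{periodic system} $H$ consists of $p\le3$ sequences of points $(x^j_i)_{i\in\bbZ}$, called \emph{tracks}. The points with index $i$ form \emph{layer}~$i$. The tracks are partitioned into \emph{column bands}, and also into \emph{row bands}. We assume that $H$ is connected, meaning that no proper nonempty set of tracks is a union of bands of both kinds.

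A column band with $a$ tracks has its own copy of $\bbZ$ as its set of columns. Its tracks occupy the $a$ residue classes modulo $a$, and they advance by $a$ columns per layer, all in the same direction. The same holds for row bands. The bands of each kind are linearly ordered. Thus $H$ is an infinite permutation, and the \emph{shift} $\tau\colon x^j_i\mapsto x^j_{i+1}$ is an automorphism. We impose two conditions.
\begin{enumerate}[label=(T\arabic*)]
\item In each band, and in its direction, all points of layer $i$ precede all points of layer $i+\omega$.
\item There is an embedding $\theta$ of $H$ into itself that is the identity on the layers $i\le-\omega$ and equals $\tau$ on the layers $i\ge\omega$.
\end{enumerate}
Condition (T2) says that one period can be deleted locally. For $d\ge0$, the map $\theta^d$ is the identity on the layers $i\le-\omega$, equals $\tau^d$ on the layers $i\ge\omega$, and advances every point by between $0$ and $d$ periods in each band. Both conditions survive reversing the numbering of the layers. By (T1), two embeddings that agree on $2\omega+1$ consecutive layers can be glued along those layers.

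The system is a \emph{run} if it is monotone and has just one band of each kind. This is always the case when $p=1$. The infinite version of $2\,1\,4\,3\,6\,5\dots$ is a system that is not a run.

A \emph{tube of radius $m$} in $T$ is an embedding into $T$ of the layers $|i|\le m$ of a periodic system that is not a run, such that each band is mapped to $T$-ranks by a translation. We identify these layers with their images. The \emph{range} of a set of layers is the union of the intervals that they span in the bands. The range of the tube is the range of all its layers.

\section{Proof of Theorem~\ref{thm-main}}

\subsection{Outline of the proof}

By Lemma~\ref{lem-Z} and~\eqref{eq-inv}, the M\"obius function is a signed count of chains of subsets. We first replace $Z$ by a kernel that vanishes much more often.

Two holes of $(T,S)$ are \emph{close} if their $T$-distance along some axis is at most $\lambda$. They are \emph{linked} if they are close, or if both lie in the span of a connected move that applies to $(V,S)$ for some $V$ with $T\subseteq V\subseteq S$. The connected components of these two relations are called \emph{clusters} and \emph{linked components}, respectively.

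\begin{proposition}\label{pro-B}
There are kernels $N$ and $B$ such that $Z^{-1}=NB^{-1}$, and both $|N(T,S)|$ and $|B(T,S)|$ are at most $\ell^{O(|S\sm T|)}$. Moreover, if $R=S\sm T$ is nonempty and $B(T,S)\ne0$, then the following hold.
\begin{enumerate}[label={\rm(B\arabic*)}]
\item Every linked component of $(T,S)$ has more than $K$ points.
\item There is no union $C$ of clusters with $1\le|C|\le K$ such that, for every $y\in C$, a leftward one-point move $d\mapsto y$ applies to $(T,S)$.
\item Suppose that $|R|\le\sqrt r$ and that $T$ has a tube of radius $m+\rho_0$, where $m\ge0$. Let $C$ be the set of holes with a coordinate in the range of the tube. Then it is impossible that $1\le|C|\le K$ and all points of $C$ have both coordinates in the range of the layers $|i|\le m$.
\end{enumerate}
\end{proposition}

A chain $X=S_0\supsetneq S_1\supsetneq\dots\supsetneq S_k$ is \emph{admissible} if $B(S_b,S_{b-1})\ne0$ for every $b$.

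\begin{proposition}\label{pro-count}
If $|X\sm V|\le r$, then at most $r^{r/4}\ell^{O(r)}$ admissible chains end at $V$.
\end{proposition}

We prove Proposition~\ref{pro-count} by describing each chain with few bits. The obvious description spends $\log r$ bits on each deleted point. We will instead name whole clusters of deleted points, at the following approximate prices.
\begin{itemize}
\item A cluster with at least four points costs $\log r$ bits.
\item A single point is almost free, because its absence breaks a periodicity that has a short description.
\item A cluster with two or three points costs $\frac12\log r$ bits. It can only avoid breaking the periodicity inside a tube, and then (B3) places it within distance about $\sqrt r$ of a known location.
\end{itemize}
Each price is at most $\frac14\log r$ per point. In a first pass through the chain, we name clusters in this way, possibly some time after their deletion. In a second pass, going backwards, we use (B1) to recover the exact times of deletion.

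\subsection{Vanishing steps}

In this subsection we prove Proposition~\ref{pro-B}. Call a move \emph{short} if it moves at most $\lambda$ points. Let $Z_0(T,S)=1$ if no short leftward connected move applies to $(T,S)$, and let $Z_0(T,S)=0$ otherwise. Define
\begin{align*}
N_0(T,S)&=\begin{cases}Z_0^{-1}(T,S)&\text{if all clusters have at most $K$ points,}\\0&\text{otherwise,}\end{cases}\\
A&=ZN_0,\\
N_1(T,S)&=\begin{cases}A^{-1}(T,S)&\text{if all linked components have at most $K$ points,}\\0&\text{otherwise,}\end{cases}\\
B&=AN_1,\qquad N=N_0N_1.
\end{align*}
Then $B=ZN$, and so $Z^{-1}=NB^{-1}$.

Fix $T\subseteq S$ and $R=S\sm T$. A partition $R=R_1\cup R_2$ \emph{splits} a kernel $F$ if
\[
F(S\sm U,\,S\sm U')=\prod_{j=1,2}F\bigl(S\sm(U\cap R_j),\,S\sm(U'\cap R_j)\bigr)
\]
whenever $U'\subseteq U\subseteq R$. A partition that splits $F$ and $G$ also splits $FG$ and~$F^{-1}$.

\begin{lemma}\label{lem-split}
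A partition that separates no close holes splits $Z_0$ and $N_0$. A partition that separates no linked holes splits $Z$, $A$ and $A^{-1}$.
\end{lemma}

\begin{proof}
Consider a connected move that applies to $(V,V')$, where $T\subseteq V\subseteq V'\subseteq S$. Its span contains a point of $R$, and all points of $R$ in its span are linked. If the move is short, then the points of $R$ in each channel are close to each other. By Observation~\ref{obs-move}(b), any two joined channels share a point of $R$. So the span of a short move meets only one cluster of $(T,S)$.

Whether a move applies to a pair depends only on the points in its span. Hence, under the respective hypothesis, each relevant move is tested by exactly one of the two factors. This proves the claims for $Z_0$ and $Z$.

Suppose that no close holes are separated. Holes that are close in $(V,V')$ are also close in $(T,S)$, and no point of the other part can lie between them on the axis in question. The clusters of $(S\sm U,S\sm U')$ are therefore those of the two pairs on the right-hand side. It follows that the partition splits $N_0$. The claims for $A$ and $A^{-1}$ follow as well.
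\end{proof}

By Lemma~\ref{lem-split}, a nonzero value of $N_0$ or $N_1$ is a product of values of $Z_0^{-1}$ or $A^{-1}$ on pairs with at most $K$ holes. By~\eqref{eq-inv}, we get successively
\[
|N_0(T,S)|\le K^{|R|},\qquad |A(T,S)|\le(2K)^{|R|},\qquad |N_1(T,S)|\le(2K^2)^{|R|}.
\]
This gives the required bounds on $N$ and $B$.

\begin{proof}[Proof of {\rm(B1)}]
Suppose that $C$ is a linked component with $|C|\le K$, and let $R'=R\sm C$. For $U\subseteq R$, holes linked in $(S\sm U,S)$ are linked in $(T,S)$. A move or an interval witnessing a link within $R'$ involves no point of $C$, so the link persists when the points of $C$ are put back. Thus
\[
N_1(S\sm U,S)=A^{-1}(S\sm(U\cap C),S)\,N_1(S\sm(U\cap R'),S).
\]
As the partition splits $A$, we obtain $B(T,S)=(AA^{-1})(S\sm C,S)\,B(S\sm R',S)=0$.
\end{proof}

Let $C$ be a union of clusters of $(T,S)$ with $1\le|C|\le K$. We call $C$ \emph{inert} if, for all $V$ with $T\subseteq V\subseteq S$,
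\begin{equation}\label{eq-inert}
Z(T,V)=Z_0\bigl(T,\,T\cup(V\cap C)\bigr)\,Z(T,V\sm C).
\end{equation}
The inequality $\le$ always holds.

\begin{lemma}\label{lem-inert}
If $(T,S)$ has an inert set, then $A(T,S)=0$.
\end{lemma}

\begin{proof}
Let $C$ be inert, let $R'=R\sm C$, and write $V_C=S\sm(C\sm V)$. By Lemma~\ref{lem-split}, the first factor in~\eqref{eq-inert} equals $Z_0(S\sm C,V_C)$, and
\[
N_0(V,S)=Z_0^{-1}(V_C,S)\,N_0(S\sm(R'\sm V),S).
\]
In $A(T,S)=\sum_VZ(T,V)N_0(V,S)$, fix $V\sm C$ and sum over $V\cap C$. The result has the factor $(Z_0Z_0^{-1})(S\sm C,S)=0$.
\end{proof}

A set $C$ of the kind forbidden in (B2) is inert, since both sides of~\eqref{eq-inert} vanish when $V$ meets $C$. The corresponding statement for (B3) takes more work.

\begin{lemma}\label{lem-tube}
A set $C$ of the kind forbidden in {\rm(B3)} is inert.
\end{lemma}

\begin{proof}
Since $\rho_0$ is much larger than $\lambda$, the set $C$ is a union of clusters. Let $e$ be a leftward embedding of $T$ into $V$. We must find either a leftward embedding of $T$ into $V\sm C$, or a short leftward connected move applying to $(T,T\cup(V\cap C))$. Number the layers so that the rightmost column band advances to the right.

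The map $e$ changes $S$-ranks by at most $\sqrt r$. So it sends each point in the layers $|i|\le m+\rho_0/2+\omega$ to a point in the same two bands, which belongs to the tube or to $C$. For $|i|\le m+\rho_0/2$, the \emph{window} of $i$ consists of the layers $i-\omega,\dots,i+\omega$. Call $i$ \emph{good} if $e$ agrees on its window with a power $\tau^{s(i)}$. Call a point \emph{bad} if it is in $C$, or if it is a point of the tube outside $e(T)$.

We claim that $i$ is good if the intervals spanned in the bands by the image of its window contain no bad point. In that case, $e$ sends consecutive points of $T$ in these bands to consecutive points of $T$, so it acts on each band as a translation. These translations commute with $\tau$, and so they define an automorphism $\alpha$ of the periodic system.

If $\alpha$ preserves a track, it agrees with a power of $\tau$ at one point. It then agrees with this power on the two bands through that point, and hence everywhere, by connectivity. Otherwise $\alpha$ permutes the $p\in\{2,3\}$ tracks cyclically. Then there is one band of each kind, and $\alpha$ translates the columns by a number coprime to $p$. Some product of powers of $\alpha$ and $\tau$ translates the columns by $1$, so the system is a run. This is excluded, and the claim follows.

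There are at most $K+\sqrt r$ bad points, and each spoils $O(\omega)$ indices. We can therefore choose good indices $i_-<0<i_+$ with $|i_\pm|\ge m+\rho_0/4$. Below, we only consider indices in $[i_-,i_+]$.

Let $i<i'$ be consecutive good indices with $s(i')\le s(i)$. By (T1), $e$ maps the layers from $i-\omega$ to $i'+\omega$ into the union of $C$ and the layers from $i+s(i)-\omega$ to $i'+s(i')+\omega$. By counting, $s(i)-s(i')\le K$, and at most $K$ points of the latter layers are bad. Since there is no good index between $i$ and $i'$, we conclude that
\begin{equation}\label{eq-gap}
i'-i=O(K\omega).
\end{equation}

\emph{Case A: $d=s(i)-s(i')>0$ for some consecutive good indices $i<i'$.} The map $e\circ\tau^{-s(i)}$ is the identity on the window of $i+s(i)$, and it equals $\tau^{-d}$ on the window of $i'+s(i)$. Glue its restriction to the stretch between these windows to the identity below and to $\tau^{-d}$ above. Precompose the result with a translate of $\theta^d$ whose transition occurs between layers $i'+s(i)+3\omega$ and $i'+s(i)+5\omega$.

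By~\eqref{eq-gap}, the composite is the identity outside $O(K\omega)$ layers. It thus defines an embedding of $T$ into $T\cup(V\cap C)$ that moves at most $\lambda$ points. In the rightmost band, the points of layer $i'+s(i)$ move to the left, and no point beyond them moves to the right. The embedding is leftward, so one of its components is the required short move.

\emph{Case B: $s$ is nondecreasing, but not identically zero.} Define $e'$ to be $\tau^{s(i_-)}\theta^{s(i_+)-s(i_-)}$ on the layers from $i_-$ to $i_+$, and to be $e$ elsewhere. By gluing, $e'$ is an embedding. It avoids $C$, because $C$ lies between the images of the windows of $i_-$ and $i_+$.

Let $z$ be the rightmost point moved by $e$. If $z$ is not to the left of all points of layer $i_+$ in the rightmost band, then $e'$ agrees with $e$ at $z$ and to the right of $z$. Otherwise $s(i_+)=0$ and $s(i_-)<0$. The rightmost point moved by $e'$ then lies in the rightmost band and moves to the left. In both cases $e'$ is leftward.

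\emph{Case C: $s$ is identically zero.} Let $\varphi$ be a leftward connected component of $e$. If its image avoids $C$, then it gives a leftward embedding into $V\sm C$. Otherwise it moves a point lying between the windows of two consecutive good indices. These windows are fixed by $e$, so no channel crosses them. Hence $\varphi$ is confined between them, its image lies in $T\cup(V\cap C)$, and it is short by~\eqref{eq-gap}.
\end{proof}

\begin{proof}[Proof of {\rm(B2)} and {\rm(B3)}]
Suppose that $B(T,S)\ne0$. By the definition of $B$ and by~\eqref{eq-inv}, there is a chain $S=V_0\supsetneq\dots\supsetneq V_j=T$ with all values $A(V_i,V_{i-1})$ nonzero. Suppose that a forbidden set $C$ exists, and take the last step $(V_i,V_{i-1})$ that deletes a point of $C$.

The set $V_i\sm T$ consists of holes outside $C$. In the situation of (B2), these are not close to $C$, so they avoid the spans of the one-point moves. In the situation of (B3), they have no coordinate in the range of the tube. In either case, $C\cap V_{i-1}$ is a forbidden set of the same kind for $(V_i,V_{i-1})$. It is therefore inert, contradicting Lemma~\ref{lem-inert}.
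\end{proof}

\subsection{Regular clusters}

We next describe the small clusters whose deletion does not break periodicity. Let $T\subseteq W\subseteq X$. In anticipation of their later role, we call the holes of $(T,W)$ \emph{pending} points. A pending point $y$ is \emph{$M$-regular} if the following two conditions hold.
\begin{enumerate}[label=(R\arabic*)]
\item On each axis, at most $Q$ pending points are within $W$-distance $M$ of~$y$.
\item There is a vector $v=(v_1,v_2)\in\bbZ^2$, with $1\le v_1\le Q$ and $|v_2|\le Q$, such that the $W$-diagram and the $T$-diagram are each invariant under $v$ within the square of radius $M$ around the pair of ranks of $y$.
\end{enumerate}
Invariance means that if $z$ and $z+v$ both lie in the square, then both or neither belong to the diagram. A cluster is \emph{regular} if it consists of one $\ell\lambda$-regular point, or of two or three $\rho$-regular points.

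\begin{lemma}\label{lem-regular}
Every regular cluster $C$ satisfies one of the following.
\begin{enumerate}[label={\rm(\alph*)}]
\item For every $y\in C$, a leftward one-point move $d\mapsto y$ applies to $(T,W)$.
\item There are a set $C'\subseteq C$ with $|C'|\ge2$ and a tube of radius $m+\rho_0$ in $T$, for some $m\ge0$, with these properties:
\begin{itemize}
\item $C'$ lies in the range of the tube, and it is connected by pairs of points at $T$-distance at most $\lambda$ in a common band;
\item every coordinate in the range is within $T$-distance $\rho$ of $C'$;
\item at most $K$ pending points have a coordinate in the range, and each of them has both coordinates in the range of the layers $|i|\le m$.
\end{itemize}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M=\ell\lambda$ if $|C|=1$, and let $M=\rho$ otherwise. The points of $C$ determine at most six $T$-distances along the two axes. Choose $\delta\in\{Q^4,Q^8,\dots,Q^{28}\}$ so that none of these distances lies in $(\delta,Q^4\delta]$. Call two points of $C$ \emph{column-mates} if their horizontal $T$-distance is at most $\delta$, and define \emph{row-mates} analogously. These are equivalence relations. Let $C'$ be a connected component of their union.

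\emph{The bundle of a point.} Let $y\in C'$ have $a$ column-mates and $b$ row-mates, counting itself, and let $v$ be its vector from (R2). We have $v_2\ne0$, as $y+v$ is a point of the $W$-diagram. Assume that $v_2>0$, the other case being symmetric, and put $w=(a,b)$.

Place the origin of the $W$-diagram at $y$, and let $\psi(z)=v_2z_1-v_1z_2$. Near $y$, the diagram is a union of progressions with difference $v$, and $\psi$ is constant on each. At most $Q$ of them have $|\psi|\le3Q^2\delta$, since each takes one column out of every $v_1$. Choose $\Delta\in[Q^2\delta,2Q^2\delta]$ so that none has $\Delta-12Q\le|\psi|\le\Delta+12Q$. The \emph{bundle} of $y$ is the union of the progressions with $|\psi|<\Delta$, extended indefinitely.

Consider the two parts of the region $|\psi|\le\Delta+12Q$ given by $-3\Delta\le z_1\le-2\Delta$ and by $2\Delta\le z_1\le3\Delta$. In both parts, $\delta+4<|z_2|<Q^4\delta$. So the columns of pending points that separate the two parts are exactly those of the $a$ column-mates of $y$. The rows that separate them are exactly those of the $b$ row-mates. Translate the $T$-diagram so that it agrees with the $W$-diagram on the first part. On the second part, it is then the $W$-diagram translated by $-w$.

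Both diagrams are invariant under $v$. The first part therefore shows that the $T$-diagram contains the same bundle. Since $|\psi(w)|\le6Q$, the second part shows that the bundle is invariant under $w$. In particular, $w$ is parallel to $v$, and the bundle is a union of progressions with difference $w$. We call these its \emph{tracks}.

Between the two parts, passing from $W$ to $T$ changes $\psi$ by at most $6Q$, so no point enters or leaves the bundle. In passing from $W$ to $T$, the stretch of the bundle between the two parts becomes shorter by $w$, so it loses one point per track. The number of tracks thus equals the number of pending points in this stretch. These are exactly the points that are both column-mates and row-mates of $y$.

\emph{The periodic system.} Take one bundle for each class of points of $C'$ that are both column-mates and row-mates. We obtain $|C'|$ tracks in total. A class of $a$ column-mates contributes $a$ distinct tracks, each advancing by $a$ columns per step. These tracks therefore fill all columns within distance $M/10$ of the class, in both diagrams. The same holds for rows.

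We claim that different classes of column-mates in $C'$ are more than $M/10$ apart. Otherwise some $y_2\in C'$ lies in the bundle of some $y_1\in C'$ from a different class. Their vectors $w$ are then parallel, since two non-parallel progressions through $y_2$ would have distinct points in a common column. Moreover, $y_1$ and $y_2$ are not row-mates, as their horizontal distance exceeds $Q^4\delta$. So the third point of $C'$ is a column-mate of one of them and a row-mate of the other. Their pairs $(a,b)$ are then $(2,1)$ and $(1,2)$, a contradiction. The same argument applies to rows.

The bipartite graph with the classes of mates as vertices and the chosen bundles as edges is connected and has at most three edges, so it is a tree. We can therefore orient the tracks so that all tracks of a class advance in the same direction along its axis. Choose layer $0$ within distance $O(\Delta)$ of $C'$. We obtain a periodic system, with at most four bands, whose layers $|i|\le M/100$ appear in both diagrams. Condition (T1) holds because $\Delta\le2Q^{30}$. The inclusion of $T$ in $W$ near $C'$ provides the map $\theta$ of (T2).

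\emph{Conclusion.} Suppose that the system is a run. Since $M/100>10\lambda$, the run contains all of $C$. For $y\in C$, let $d$ be the nearest point of $T$ to its right. This gives (a).

Otherwise $|C'|\ge2$ and $M=\rho$. By (R1), at most $4Q=K$ pending points have a coordinate in the range of the layers $|i|\le\rho/100$ in $T$. Each of them lies on a track of the $W$-diagram, say in layer $i$. Passing from $W$ to $T$ changes its offsets from $C'$ by at most $Q$. Hence both its coordinates lie, in $T$, in the range of the layers from $i-\omega$ to $i+\omega$.

As $\rho/100>3(K+2)\rho_0$, we can choose $m$ with $2\omega\le m\le\rho/100-2\rho_0$ so that none of these indices satisfies $m-\omega<|i|\le m+\rho_0+\omega$. The layers $|i|\le m+\rho_0$ form the tube required in (b).
\end{proof}

\subsection{The first pass}

We now begin the proof of Proposition~\ref{pro-count}. Fix an admissible chain $X=S_0\supsetneq\dots\supsetneq S_k=V$, and let $R_b=S_{b-1}\sm S_b$. We say that the points of $R_b$ are \emph{deleted at time $b$}. We describe the chain to a reader who knows $X$ and $V$.

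The reader maintains a set $W$, initially equal to $X$. We go through the times $b=1,\dots,k$. At time $b$, we write $T=S_b$ and $S=S_{b-1}$. The words `pending' and `cluster' refer to the pair $(T,W)$, while `hole' means a point of $R_b$. To \emph{disclose} a cluster is to name its points and remove them from $W$. This does not change the other clusters at time $b$.

Once one point of a cluster has been named, the others cost $O(\log\ell)$ bits each, because a cluster is connected by pairs at $W$-distance at most $\lambda$. We therefore only discuss the cost of the first point.

A \emph{strip} of an embedding $e$ of $T$ into $S$ is a subinterval of a channel that contains its front. A nonempty set $\cG$ of $g$ clusters is a \emph{batch} if there are an embedding $e$ of $T$ into $S$ and a family of its strips, at most one per channel, such that
\begin{itemize}
\item every cluster in $\cG$ has a coordinate swept by $e$, and all such coordinates lie in the strips;
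\item the strips contain at most $12g/\ell$ coordinates of holes, and at most $24g\ell$ coordinates of pending points.
\end{itemize}

At time $b$, we repeatedly apply the first applicable rule from the following list, until none applies.
\begin{enumerate}[label=(D\arabic*)]
\item Disclose a cluster with at least four points.
\item If $|R_b|>\sqrt r$, disclose all clusters with two or three points.
\item Disclose a cluster with two or three points that is within $T$-distance $\rho$, along some axis, of a point disclosed at time $b$.
\item Disclose all clusters of a batch.
\end{enumerate}
The choice of rules and the passage of time cost $O(r)$ bits in total. Rule (D1) costs $\log r+O(1)$ bits per cluster. After it has been exhausted, at most three pending points lie between two consecutive points of $T$ on either axis.

For (D2), split $X\sm V$ from left to right into $O(\sqrt r)$ blocks of size $O(\sqrt r)$. Give in unary the number of clusters starting in each block, and then the position of each within its block. This costs $\frac12\log r+O(1)$ bits per cluster, plus $O(\sqrt r)=O(|R_b|)$ bits.

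For (D3), run through the points disclosed at time $b$ in order. Each needs to be visited only once. A nearby cluster is within $W$-distance $O(\rho)$ of it, and so costs $\frac12\log r+O(\log\ell)$ bits.

The next lemma is the reason why (D4) is cheap.

\begin{lemma}\label{lem-noreg}
When none of {\rm(D1)--(D3)} applies, no cluster is regular.
\end{lemma}

\begin{proof}
Suppose that $C$ is a regular cluster at time $b$. We follow the two cases of Lemma~\ref{lem-regular}. In each, we define a set $\cN\subseteq X\sm T$, let $b^*\le b$ be the last time at which a point of $\cN$ was deleted, and put $C^*=\cN\cap R_{b^*}$.

In case (a), let $\cN$ consist of the points of $X\sm T$ within $T$-distance $\lambda$ of $C$ along some axis. It contains $C$, and the distances that define it have not changed since time $b^*$. Every point of $C^*$ has thus been close to a pending point of $C$ ever since its deletion. Clusters are disclosed as a whole, so $C^*\subseteq C$.

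A point of $R_{b^*}$ that is close to $C^*$ at time $b^*$ belongs to $\cN$, so $C^*$ is a union of clusters of $(S_{b^*},S_{b^*-1})$. The one-point moves apply to this pair as well, because all points of $X\sm T$ in their spans belong to $\cN$. This contradicts (B2).

In case (b), let $\cN$ consist of the points of $X\sm T$ with a coordinate in the range of the tube. It contains $C'$. Distances within the range have not changed since time $b^*$. Hence the tube is a tube of $S_{b^*}$, and $C'$ has been contained in a single cluster ever since.

If $|R_{b^*}|>\sqrt r$, then (D1) or (D2) would have disclosed $C'$ at time $b^*$. If a point of $C^*$ had been disclosed, then (D1) or (D3) would have disclosed $C'$ at the same time. So $|R_{b^*}|\le\sqrt r$ and all points of $C^*$ are still pending. By the last property in Lemma~\ref{lem-regular}(b), the set $C^*$ contradicts (B3).
\end{proof}

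\begin{lemma}\label{lem-batch}
Suppose that none of {\rm(D1)--(D3)} applies. A batch of $g$ clusters, $g_2$ of which have more than one point, can be disclosed using $\frac{g_2}{2}\log r+O(g\log\ell)$ bits.
\end{lemma}

\begin{proof}
Each strip contains a coordinate of a hole, namely its front, so there are $O(g/\ell)$ strips. The embedding $e$ maps the points of $T$ in a strip into the same strip. Therefore each strip contains at most as many points of $S\sm e(T)$ as holes. Cut the strips into $O(g/\ell)$ intervals, called \emph{cells}, each containing at most $Q$ coordinates of pending points. We give the reader the following data:
\begin{itemize}
\item the ends of all cells, together with their $S$-ranks and $T$-ranks, and the ends of the channels containing the strips;
\item the $S$-ranks of all coordinates of points of $S\sm e(T)$ that lie in the strips;
\item for each hole with a coordinate in a strip, its two $S$-ranks and the channel containing its other coordinate, if there is one.
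\end{itemize}
These are $O(g/\ell)$ numbers of $O(\ell)$ bits each, so they cost $O(g)$ bits.

\emph{What the reader learns.} Let $\Omega$ be the set of points with both coordinates in the strips. In a strip, the $j$-th point of $e(T)$ from the front is the image of the $j$-th point of $T$ from the front. So the reader can compute $e^{-1}$ on $S$-ranks, as long as it stays in the strips. The orbit of a point of $T\cap\Omega$ stays in $\Omega$ and ends at a hole. By tracing orbits backwards from the holes, the reader obtains the pairs of $S$-ranks of all points of $T\cap\Omega$, and hence their pairs of $T$-ranks.

A \emph{box} is the product of a cell of columns and a cell of rows. For each box, the reader now knows the part $P$ of the $W$-diagram and the part $P'$ of the $T$-diagram that it contains. The set $P'$ is obtained from $P$ by deleting known numbers of columns and rows, at most $Q$ of each, and closing up the gaps. The boxes containing a pending point are those with $|P|>|P'|$, and there are $O(g\ell)$ of them.

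Call a point of $W$ \emph{exposed} if it has one coordinate in a strip, while its other coordinate lies in none of the channels given in the third item. By Observation~\ref{obs-move}(b), an exposed point is not in $T$. So there are $O(g\ell)$ exposed points, and the reader knows them.

\emph{Marked lines.} Consider a box containing a pending point. A \emph{solution} is any choice of the prescribed numbers of columns and rows whose deletion turns $P$ into $P'$. For each $i$, choose a solution whose $i$-th deleted column is as far left as possible, and one whose $i$-th deleted column is as far right as possible. Break ties by a fixed rule. Mark all columns and rows deleted by the chosen solutions, and mark the sides of the box. This gives $O(Q^2)$ marked lines, known to the reader.

Let $M\ge10Q$. We claim that a pending point $y$ in the box is $M$-regular if its $W$-distance from all marked lines of the box exceeds $2M$. Condition (R1) holds by the choice of cells. For (R2), suppose that $y$ lies in the $i$-th deleted column of the true solution, and consider the two solutions chosen for $i$.

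Neither deletes a line meeting the square of radius $2M$ around $y$. So they show that the restriction of $P$ to this square agrees with $P'$ after translation by $-u$ and by $-u'$, respectively, where $u,u'\in\{0,\dots,Q\}^2$. The first solution deletes at least $i$ columns to the left of $y$, and the second deletes at most $i-1$. Hence $u_1>u'_1$, and (R2) holds with $v=u-u'$.

\emph{Two lists.} The \emph{short list} consists of
\begin{itemize}
\item the exposed points;
\item the points of $W$ within $W$-distance $4(\lambda+1)$ of an end of a channel containing a strip;
\item the points of $W$ within $W$-distance $2\ell\lambda$ of a marked line.
\end{itemize}
For the \emph{long list}, we add the points within $W$-distance $2\rho$ of a marked line. The reader knows both lists. Their sizes are at most $g\ell^{O(1)}$ and $g\ell^{O(1)}\sqrt r$.

Let $C$ be a cluster of the batch. If some point of $C$ has exactly one swept coordinate, that point is exposed. If not, but $C$ has a point with no swept coordinate, then $C$ contains two close points, one with both coordinates swept and one with neither. A channel containing a strip ends between them. In both cases, $C$ meets the short list.

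Otherwise $C\subseteq\Omega$. By Lemma~\ref{lem-noreg}, $C$ is not regular. By the claim, $C$ meets the short list if $|C|=1$, and it meets the long list if $|C|\ge2$.

It remains to name a set of $g-g_2$ points in the short list and a set of $g_2$ points in the long list. For $j\le g$, the inequality $\log\binom Lj\le j\log(L/g)+O(g)$ gives the stated cost.
\end{proof}

Altogether, a disclosed cluster with $s$ points costs at most $\frac s4\log r+O(s\log\ell)$ bits on average. Hence the first pass uses at most
\begin{equation}\label{eq-first}
\tfrac14\,r\log r+O(r\log\ell)
\end{equation}
bits. Afterwards, the reader knows the time at which each point of $X\sm V$ was disclosed, if it was disclosed at all.

\subsection{The second pass}

The first pass leaves few pending points within the reach of the embeddings.

\begin{lemma}\label{lem-few}
At the end of time $b$, only $O(\ell^2|R_b|)$ pending points have a coordinate that is swept by some embedding of $S_b$ into $S_{b-1}$.
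\end{lemma}

\begin{proof}
All clusters have at most three points, and there is no batch. Let $\cY_0$ be the set of all clusters. We define sets $\cY_0\supseteq\cY_1\supseteq\dots\supseteq\cY_{\ell+1}$. Given $\cY_i$, call a pending point \emph{retained} if its cluster is in $\cY_i$, and \emph{discarded} otherwise. Call an interval $I$ on either axis \emph{poor} if
\[
\#\{\text{retained points in }I\}<\ell\cdot\#\{\text{holes in }I\}+\frac1\ell\,\#\{\text{discarded points in }I\}.
\]
Let $\cY_{i+1}$ consist of the clusters of $\cY_i$ that have no coordinate in a poor interval.

Every finite family of intervals on a line has a subfamily with the same union that covers each point at most twice. If $d_i$ is the number of discarded points at stage $i$, then at most $4(\ell|R_b|+d_i/\ell)$ retained points have a coordinate in a poor interval. Thus
\[
d_{i+1}\le(1+12/\ell)\,d_i+12\ell|R_b|,
\]
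and so $d_{\ell+1}=O(\ell^2|R_b|)$.

Suppose that an embedding $e$ sweeps a coordinate of a cluster in $\cY_{\ell+1}$. Let $g_i$ be the number of clusters in $\cY_i$ with a coordinate swept by $e$. Since $1\le g_{\ell+1}\le g_0\le2^\ell$, there is an $i$ with $g_i\le2g_{i+1}$. Put $g=g_{i+1}$. In each channel that meets a cluster of $\cY_{i+1}$, take the shortest strip containing all coordinates of such clusters in that channel.

None of these strips is poor at stage $i$. Together they contain at most $6g_i\le12g$ coordinates of retained points. So they contain at most $12g/\ell$ coordinates of holes, and at most $12g+12g\ell\le24g\ell$ coordinates of pending points. The $g$ clusters form a batch, a contradiction.
\end{proof}

For each disclosed point, we spend one bit to say whether it was disclosed at the time of its deletion. We then describe $R_k,R_{k-1},\dots,R_1$, in this order. When we come to $R_b$, the reader knows $T=S_b$.

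Let $Y_b$ be the set of points pending at the end of time $b$. It consists of the points outside $S_b$ that were disclosed after time $b$ or never, so the reader knows it. The extra bits identify $R_b\sm Y_b$. Thus the reader knows $Y_b\cup R_b$, and we only have to locate $R_b$ within this set.

Two points of $R_b$ that are consecutive in $R_b$ along an axis form a \emph{bridge} in either of the following cases:
\begin{itemize}
\item at most $\lambda$ points of $T$ lie between them;
\item some embedding of $T$ into $S_{b-1}$ sweeps the whole interval from the first to the last point of $T$ between them.
\end{itemize}

\begin{lemma}\label{lem-bridge}
Linked holes of $(S_b,S_{b-1})$ are connected by a path of bridges.
\end{lemma}

\begin{proof}
This is clear for close holes. Let $\varphi$ be a connected move that applies to $(V',S_{b-1})$, where $T\subseteq V'$. Extend it by the identity and restrict it to $T$.

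Consider two consecutive holes in a channel of $\varphi$. The points of $T$ between them are consecutive in $S_{b-1}$, and they all move in the same direction. So the two holes form a bridge. By Observation~\ref{obs-move}(b), any two joined channels share a hole. All holes in the span are therefore connected by bridges.
\end{proof}

By (B1) and Lemma~\ref{lem-bridge}, the bridges contain a spanning forest of $R_b$ with at most $|R_b|/K$ trees. Their roots cost $O(\ell|R_b|/K)=O(|R_b|)$ bits. The shape of the forest and the directions of its edges cost another $O(|R_b|)$ bits. An edge passing over $x$ points of $Y_b$ costs $O(\log(x+2))$ bits.

Each bridge passes over at most $3(\lambda+1)$ points of $Y_b$ that are not counted in Lemma~\ref{lem-few}. Each point is passed by at most two bridges. The sum of the numbers $x$ is therefore at most $\ell^{O(1)}|R_b|$. By concavity of the logarithm, all edges together cost $O(|R_b|\log\ell)$ bits.

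\paragraph*{Final count}
The second pass uses $O(r\log\ell)$ bits in total. Together with~\eqref{eq-first}, this describes every admissible chain ending at $V$ by at most $\frac14r\log r+O(r\log\ell)$ bits. This proves Proposition~\ref{pro-count}.

Now let $T\subseteq X$ have pattern $\sigma$. By Proposition~\ref{pro-B} and~\eqref{eq-inv}, each admissible chain ending at a set $V\supseteq T$ contributes at most $\ell^{O(r)}$, in absolute value, to
\[
Z^{-1}(T,X)=\sum_{T\subseteq V\subseteq X}N(T,V)\,B^{-1}(V,X).
\]
There are $2^r$ choices of $V$, so Proposition~\ref{pro-count} gives $|Z^{-1}(T,X)|\le r^{r/4}\ell^{O(r)}$. Theorem~\ref{thm-main} now follows from Lemma~\ref{lem-Z}.\qed

\section{Further directions and open problems}\label{sec-further}

The main question left open is whether Corollary~\ref{cor-main} is sharp.

\begin{conjecture}
The maximum of $|\mu(\sigma,\pi)|$ over all $\sigma$ and all $\pi$ of size $n$ is $(n!)^{1/4+o(1)}$.
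\end{conjecture}

Our reason for this conjecture is only heuristic. Take a tube with two tracks and about $n/2$ layers. Delete its layers in about $\sqrt n$ steps, each removing about $\sqrt n$ freely chosen layers. There are $n^{n/4+o(n)}$ ways to do so, and the steps are just too large for (B3) to apply. We expect that a suitable structure at the ends of the tube makes many such chains admissible. We have not been able to show that their contributions do not cancel. The same question may be asked for $f(n)$, where $\sigma=1$.

The factor $(\log n)^{cr}$ in Theorem~\ref{thm-main} comes mostly from rounding all local choices up to a power of $\log n$.

\begin{problem}
Is it true that $|\mu(\sigma,\pi)|\le\E(\sigma,\pi)\cdot r^{r/4}\,2^{O(r)}$ for all intervals of rank $r$?
\end{problem}

Finally, $\mu(\sigma,\pi)$ is the reduced Euler characteristic of the order complex of the open interval $(\sigma,\pi)$. Our cancellations are numerical, and they do not directly control homology.

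\begin{problem}
Does the bound of Theorem~\ref{thm-main} hold for the sum of the reduced Betti numbers of this complex?
\end{problem}

\footnotesize
\begin{thebibliography}{10}

\bibitem{BjornerSubword}
A.~Bj\"orner, The M\"obius function of subword order, {\em Invariant theory and tableaux (Minneapolis, MN, 1988)}, IMA Vol. Math. Appl. 19, Springer, New York (1990), 118--124.

\bibitem{BjornerFactor}
A.~Bj\"orner, The M\"obius function of factor order, {\em Theoret. Comput. Sci.} {\bf 117} (1993), 91--98.

\bibitem{BJJS}
A.~Burstein, V.~Jel\'inek, E.~Jel\'inkov\'a and E.~Steingr\'imsson, The M\"obius function of separable and decomposable permutations, {\em J. Combin. Theory Ser. A} {\bf 118} (2011), 2346--2364.

\bibitem{JKKT}
V.~Jel\'inek, I.~Kantor, J.~Kyn\v{c}l and M.~Tancer, On the growth of the M\"obius function of permutations, {\em J. Combin. Theory Ser. A} {\bf 169} (2020); arXiv:1809.05774.

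\bibitem{Marchant}
D.~Marchant, 2413-balloon permutations and the growth of the M\"obius function, {\em Electron. J. Combin.} {\bf 27}(1) (2020); arXiv:1812.05064.

\bibitem{SaganVatter}
B.~E. Sagan and V.~Vatter, The M\"obius function of a composition poset, {\em J. Algebraic Combin.} {\bf 24} (2006), 117--136.

\bibitem{Smith_one}
J.~P. Smith, On the M\"obius function of permutations with one descent, {\em Electron. J. Combin.} {\bf 21}(2) (2014), Paper 2.11.

\bibitem{Smith_descents}
J.~P. Smith, Intervals of permutations with a fixed number of descents are shellable, {\em Discrete Math.} {\bf 339} (2016), 118--126.

\bibitem{Wilf}
H.~S. Wilf, The patterns of permutations, {\em Discrete Math.} {\bf 257} (2002), 575--583.

\bibitem{Ziegler}
G.~M. Ziegler, Posets with maximal M\"obius function, {\em J. Combin. Theory Ser. A} {\bf 56} (1991), 203--222.

\end{thebibliography}

\end{document}
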